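\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydefn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\ax}{\boldsymbol{a_l,x_l}}
\newcommand{\by}{\boldsymbol{b_r,y_r}}
\newcommand{\ub}{\overline{u}}
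\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Residue Proof of Genus Two Zhu Recursion\\ for Vertex Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the Gilroy--Tuite recursion formula for the correlation functions of a vertex operator algebra on two sewn tori. We obtain the formula, with its explicit coefficients and for every conformal weight, by multiplying a correlation function by the generalised Weierstrass function and summing residues. No system of equations for correlation functions has to be solved, and genus one Zhu recursion is not assumed. We also identify the remaining coefficients in the formula as the jumps of the generalised Weierstrass function under two torus periods and across the sewing annulus.
\end{abstract}

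\section{Introduction}
\noindent
Zhu recursion removes one vertex operator from a genus one trace function of a Vertex Operator Algebra (VOA), at the cost of coefficients which are Weierstrass functions \cite{Z2}. It underlies Zhu's proof of the modularity of characters and is a standard means of computing torus correlation functions.

Mason and Tuite defined correlation functions on the genus two surface obtained from two tori by Yamada's sewing construction \cite{Y,MT1,MT2}. Gilroy and Tuite found the corresponding recursion formula, which is the main theorem of \cite{GT}. Their proof starts from three genus one identities of Zhu and derives a coupled infinite linear system for the moments of a correlation function at the two punctures. The moments are split into three blocks, the infinite block is eliminated, and the solution is substituted back and sorted into coefficient functions. The result was extended to superalgebras by Welby \cite{W}. Tuite and Welby obtained an analogue at every genus in the Schottky scheme, from genus zero Zhu recursion together with a further recursion arising from the invariant bilinear form \cite{TW1,TW2}.

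Here we prove the theorem of \cite{GT} in full without forming the linear system. We regard one of its coefficients, the generalised Weierstrass function $\cP_1(x,y)$, as a Cauchy kernel in $y$. We multiply it by the correlation function with a quasi-primary vector inserted at $y$ and sum the residues on both tori. The pole at $y=x$ gives the function to be reduced, and the other insertion points give the contraction terms. The residues at the two punctures cancel except for finitely many terms, and cyclicity of the trace evaluates the total. Each term of the recursion thus appears at once in its final form, and the infinitely many moments solved for in \cite{GT} are never computed.

The ideas combined here have a long history. Ward identities are expressed by residues in conformal field theory and in the theory of conformal blocks, e.g.\ \cite{EO,TUY,Z1,FB}. Cancellation of residues at the two sides of a node is how one shows that sewing produces formal conformal blocks \cite{TUY,DGT}, \cite[Sect.~10]{G}. Closest to our approach is \cite[Sect.~2]{TW2}, where a meromorphic differential on a Schottky surface is expanded by applying Cauchy's theorem with the Bers quasiform as kernel. Tuite and Welby observe that their Zhu recursion, which they prove separately, is a formal version of that expansion. Our contribution is to make a residue argument prove the formal VOA identity itself for sewn tori, with the coefficients of \cite{GT}. Since the traces need not converge, we work order by order in the moduli, where only the residue theorem for rational functions is required.

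In Sect.~\ref{sec:functions} we recall the classical Weierstrass functions and the coefficient functions which occur in the recursion. In Sect.~\ref{sec:VOA} we state the standard properties of vertex operators that we use and define the correlation functions.

Sect.~\ref{sec:proof} contains the proof. We establish a residue formula for traces, compute the residues at the punctures and deduce the recursion, Theorem~\ref{thm:main}. We finish with the geometric meaning of the coefficients and the extensions to modules and descendants. Only definitions are taken from \cite{GT}.

\section{Review of Weierstrass Functions at Genus One and Two}
\label{sec:functions}

As in \cite{GT}, the recursion is an identity of formal series. The formal variables are $q=e^{2\pi i\tau}$ at genus one and $q_1,q_2,\epsilon^{1/2}$ at genus two. Each coefficient of our series will be a rational function of the exponentials of the insertion points, which lie on the cylinder $\cC=\C/2\pi i\Z$. \emph{Poles, residues and Laurent expansions are always taken coefficient by coefficient.}

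\subsection{Elliptic functions}
Let $E_k(\tau)=-\frac{B_k}{k!}+\frac{2}{(k-1)!}\sum_{n\ge1}\frac{n^{k-1}q^n}{1-q^n}$ for even $k\ge2$, where $B_k$ is a Bernoulli number, and let $E_k=0$ for odd $k\ge 1$.
\begin{mydefn}
The \emph{Weierstrass functions} are
\begin{align}
P_1(z,\tau)=\frac12\,\frac{e^z+1}{e^z-1}-\sum_{n\ge1}\frac{q^n}{1-q^n}\left(e^{nz}-e^{-nz}\right)
=\frac1z-\sum_{k\ge2}E_k(\tau)z^{k-1},
\label{eq:P1}
\end{align}
and $P_{1+j}(z,\tau)=\frac{(-1)^j}{j!}\partial_z^jP_1(z,\tau)$ for $j\ge 1$.
\end{mydefn}
\noindent
The function $P_1$ is odd. The only pole of $P_m$ on $\cC$ is $z=0$, with residue $\delta_{m1}$.

\subsection{Coefficient functions for two sewn tori}
Take two tori with moduli $\tau_1,\tau_2$, punctured at the origin and sewn by $z_1z_2=\epsilon$. We write $y\in\Sh_a$ for a point of the $a$th punctured torus. In the formal setting this just means a non-zero point of the $a$th copy of $\cC$.

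Fix $x\in\Sh_1$ and an integer $N\ge1$, and put $K=2N-2$. Vectors and matrices are indexed by $m,n\ge1$. Following \cite{GT}, define matrices
\begin{gather*}
\Lambda_a(m,n)=\epsilon^{(m+n)/2}(-1)^{n+1}\binom{m+n-1}{n}E_{m+n}(\tau_a),\\
\Delta(m,n)=\delta_{m,n+K},\qquad \Gamma(m,n)=\delta_{m+n,K},\qquad \Pi=\Gamma^2,\qquad \Lt_a=\Lambda_a\Delta .
\end{gather*}
Thus $\Pi$ projects onto the components $1\le m\le K-1$. Define a row vector $\bR$ and, for $y\in\Sh_a$, a column vector $\bP_1(y)$ by
\[
\bR(m)=\epsilon^{m/2}P_{m+1}(x,\tau_1),\qquad
\bP_1(y;m)=\epsilon^{m/2}\big(P_m(y,\tau_a)-E_m(\tau_a)\big),
\]
and let
\begin{align}
\bQ=\bR\Delta\big(I-\Lt_2\Lt_1\big)^{-1}=\sum_{k\ge0}\bR\Delta\big(\Lt_2\Lt_1\big)^k .
\label{eq:Q}
\end{align}
These sums and products are well defined because $\epsilon^{(m+n)/2}$ divides $\Lambda_a(m,n)$. The zeroth component of a row vector is taken to be $0$. This convention matters only for $N=1$, and replaces the factor $\pi_N=1-\delta_{N1}$ of \cite{GT}.

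\begin{mydefn}[{\cite[Definitions~4.1--4.3]{GT}}]\label{def:coeff}
The coefficient functions of weight $N$ are
\begin{gather*}
\cF_1(x)=1+\epsilon^{1/2}\big(\bQ\Lt_2\big)(1),\qquad
\cF_2(x)=(-1)^N\epsilon^{1/2}\,\bQ(1),\\
\cF^\Pi(x)=\big(\bR+\bQ\Lt_2\Lambda_1+\bQ\Lambda_2\Gamma\big)\Pi .
\end{gather*}
The \emph{generalised Weierstrass functions} are $\cP_{1+j}(x,y)=\frac1{j!}\partial_y^j\psi_a(y)$ for $y\in\Sh_a$ and $j\ge0$, where
\begin{align*}
\psi_1(y)&=P_1(x-y,\tau_1)-P_1(x,\tau_1)-\bQ\Lt_2\bP_1(y)-\big(\bQ\Lambda_2\big)(K),\\
\psi_2(y)&=(-1)^{N+1}\Big(\bQ\,\bP_1(y)+\big(\bR+\bQ\Lt_2\Lambda_1\big)(K)\Big).
\end{align*}
\end{mydefn}

The entries of $\bR$ and $\Lambda_a$ are Laurent coefficients at $y=0$. Indeed, put $t=\epsilon^{-1/2}y$. Taylor's theorem and the derivatives of \eqref{eq:P1} give
\begin{align}
P_1(x-y,\tau_1)-P_1(x,\tau_1)=\sum_{n\ge1}\bR(n)t^n,\qquad
\bP_1(y;m)=t^{-m}-\sum_{n\ge1}\Lambda_a(m,n)t^n,
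\label{eq:moments}
\end{align}
where the second formula uses $(-1)^mE_{m+n}=(-1)^nE_{m+n}$.

\section{Correlation Functions at Genus One and Two}
\label{sec:VOA}

\subsection{Vertex operator algebras}
Let $V=\bigoplus_{r\ge0}V_{(r)}$ be a VOA of central charge $c$, with $Y(v,w)=\sum_m v(m)w^{-m-1}$, e.g.\ \cite{FHL,LL}. As in \cite{GT}, we take $V$ to be of strong CFT--type, i.e.\ simple and self-dual with $V_{(0)}=\C\mathbf 1$. The operators
\[
Y[v,z]=Y\big(e^{zL(0)}v,e^z-1\big)=\sum_{m\in\Z}v[m]z^{-m-1}
\]
define an isomorphic VOA structure on $V$ \cite{Z2}, with Virasoro modes $L[m]$ and weight spaces $V_{[r]}$. A vector $v\in V_{[N]}$ with $L[1]v=0$ is called \emph{quasi-primary of weight} $N$. We use two standard facts.

\medskip
\noindent\emph{Duality} \cite[Sect.~3]{FHL}. A matrix element of $Y(v_0,w_0)\cdots Y(v_n,w_n)$ converges for $|w_0|>\dots>|w_n|>0$ to a rational function with poles only at $w_i=0$ and $w_i=w_j$. Permuting the operators does not change this function. Its Laurent expansion about $w_0=w_i$ is obtained by deleting $Y(v_0,w_0)$ and replacing $v_i$ by $Y(v_0,w_0-w_i)v_i$.

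\medskip
\noindent\emph{Invariant form} \cite{FHL,Li}. There is a non-degenerate symmetric invariant bilinear form for $Y[\,,]$ with $\langle\mathbf 1,\mathbf 1\rangle=1$. The spaces $V_{[r]}$ are mutually orthogonal, and for $v$ quasi-primary of weight $N$
\begin{align}
\langle v[m]b,b'\rangle=(-1)^N\langle b,v[K-m]b'\rangle,\qquad b,b'\in V,\quad m\in\Z.
\label{eq:adjoint}
\end{align}

\subsection{Genus one correlation functions}
Write
\[
\cY(v,z)=Y\big(e^{zL(0)}v,e^z\big)=\sum_{k\in\Z}o_k(v)e^{-kz}.
\]
The operator $o_k(v)$ lowers the $L(0)$--weight by $k$, and $o(v)=o_0(v)$ is the zero mode. For distinct $z_1,\dots,z_n\in\cC$ set
\[
Z^{(1)}_V(v_1,z_1;\dots;v_n,z_n;\tau)=\Tr_V\big(\cY(v_1,z_1)\cdots\cY(v_n,z_n)q^{L(0)-c/24}\big).
\]
The coefficient of each power of $q$ in such a trace is a finite sum of matrix elements, and we identify it with the rational function of the $e^{z_i}$ given by duality. Conjugation by $e^{zL(0)}$ gives $Y(e^{yL(0)}v,e^y-e^z)e^{zL(0)}=e^{zL(0)}Y[v,y-z]$. Hence, by duality, the Laurent expansion about $y=z_i$ is
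\begin{align}
Z^{(1)}_V(v,y;v_1,z_1;\dots;v_n,z_n;\tau)=\sum_{m\in\Z}Z^{(1)}_V(\dots;v[m]v_i,z_i;\dots;\tau)\,(y-z_i)^{-m-1}.
\label{eq:OPE}
\end{align}

\subsection{Genus two correlation functions}
Choose a basis $\{u\}$ of each $V_{[r]}$, with dual basis $\{u^*\}$, and put $\ub=\epsilon^ru^*$. Let $\ax$ stand for a list $a_1,x_1;\dots;a_L,x_L$ of vectors of $V$ at distinct points of $\Sh_1\setminus\{x\}$. Likewise, let $\by$ stand for $b_1,y_1;\dots;b_R,y_R$, with distinct points of $\Sh_2$. The genus two correlation function is \cite{MT2,GT}
\begin{align}
Z^{(2)}_V(\ax|\by)=\sum_u Z^{(1)}_V(\ax;u,0;\tau_1)\,Z^{(1)}_V(\by;\ub,0;\tau_2),
\label{eq:Z2}
\end{align}
where $u$ runs over the chosen bases of all the $V_{[r]}$. In \cite{GT} the first factor is written as the $1$--point function of $Y[a_1,x_1]\cdots Y[a_L,x_L]u$, which is its iterated Laurent expansion by \eqref{eq:OPE}. The same applies to the second factor.

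Let $v$ be quasi-primary of weight $N$. The recursion involves the zero mode terms
\begin{align*}
O_1&=\sum_u\Tr_V\Big(o(v)\prod_{l=1}^L\cY(a_l,x_l)\,\cY(u,0)\,q_1^{L(0)-c/24}\Big)Z^{(1)}_V(\by;\ub,0;\tau_2),\\
O_2&=\sum_uZ^{(1)}_V(\ax;u,0;\tau_1)\Tr_V\Big(o(v)\prod_{r=1}^R\cY(b_r,y_r)\,\cY(\ub,0)\,q_2^{L(0)-c/24}\Big),
\end{align*}
and the moments, which we define for all $m\in\Z$ by
\begin{align*}
\bX_1(m)&=\epsilon^{-m/2}\sum_uZ^{(1)}_V(\ax;v[m]u,0;\tau_1)\,Z^{(1)}_V(\by;\ub,0;\tau_2),\\
\bX_2(m)&=\epsilon^{-m/2}\sum_uZ^{(1)}_V(\ax;u,0;\tau_1)\,Z^{(1)}_V(\by;v[m]\ub,0;\tau_2).
\end{align*}
The column vector $\bX_1^\Pi$ has components $\bX_1(m)$ for $1\le m\le K-1$, and $0$ otherwise.

\section{Zhu Reduction by Residues}
\label{sec:proof}

\subsection{A residue formula for traces}
\begin{lemma}\label{lem:trace}
Let $F(y)=Z^{(1)}_V(v,y;v_1,z_1;\dots;v_n,z_n;\tau)$ and $W=\prod_{i=1}^n\cY(v_i,z_i)$. Let $\psi(y)$ be a finite linear combination of $1$ and functions $P_m(y-p,\tau)$ with $m\ge1$ and $p\in\cC$, and let $\kappa$ be the sum of its residues on $\cC$. Then
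\begin{align}
\sum_{z\in\cC}\Res_{y=z}\psi(y)F(y)=\kappa\,\Tr_V\big(o(v)Wq^{L(0)-c/24}\big).
\label{eq:trace}
\end{align}
\end{lemma}

\noindent\textbf{Proof.}
At each order in $q$, the product $\psi F$ is a rational function of $w=e^y$, and $dy=dw/w$. By the residue theorem, the left side of \eqref{eq:trace} is the constant term of $\psi F$ at $w=\infty$ minus its constant term at $w=0$.

By duality, we expand $F$ at $w=\infty$ by placing $\cY(v,y)$ to the left of $W$, and at $w=0$ by placing it to the right. Put $f_k=\Tr_V(o_k(v)Wq^{L(0)-c/24})$. Since $o_k(v)q^{L(0)}=q^kq^{L(0)}o_k(v)$, cyclicity of the trace on the finite dimensional weight spaces gives
\[
F=\sum_{k\in\Z}f_kw^{-k}\ \text{ at }\infty,\qquad
F=\sum_{k\in\Z}q^kf_kw^{-k}\ \text{ at }0 .
\]
The two expansions of $\psi$ have the form
\[
\psi=\kappa+\sum_{k\in\Z}q^kg_kw^k\ \text{ at }\infty,\qquad
\psi=\sum_{k\in\Z}g_kw^k\ \text{ at }0 .
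\]
For $\psi=P_1(y-p,\tau)$ this is read off from \eqref{eq:P1}, with $\kappa=1$, $g_0=-\frac12$ and $g_k=-e^{-kp}/(1-q^k)$ for $k\ne0$. It follows for $P_m(y-p,\tau)$ with $m\ge2$ by differentiating in $y$, and it is clear for constants. The two constant terms of $\psi F$ are therefore $\kappa f_0+\sum_kq^kg_kf_k$ and $\sum_kq^kg_kf_k$, where the sums are finite at each order in $q$. Their difference is $\kappa f_0$.
\hfill\qed

\begin{remark}
The use of cyclicity is Zhu's, and the lemma is a residue form of his identities \cite{Z2}. The choices $\psi=1$, $\psi=P_1(x-y,\tau)$ and $\psi=P_m(y-z_i,\tau)$ give the three genus one formulas quoted in the proof of \cite{GT}. We will not need them individually.
\end{remark}

\subsection{The residues at the punctures}
Insert the quasi-primary vector $v$ at a variable point $y$ of either torus:
\[
F_1(y)=Z^{(2)}_V(v,y;\ax|\by),\qquad F_2(y)=Z^{(2)}_V(\ax|v,y;\by).
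\]
With $t=\epsilon^{-1/2}y$ as before, \eqref{eq:OPE} gives
\begin{align}
\Res_{y=0}t^mF_a(y)=\bX_a(m),\qquad m\in\Z.
\label{eq:resX}
\end{align}
The two sets of moments are related by the usual adjoint identity for a sum over dual bases, cf.\ \cite{GT,TW1,G}.

\begin{lemma}\label{lem:adjoint}
$\bX_1(m)=(-1)^N\bX_2(K-m)$ for all $m\in\Z$.
\end{lemma}

\noindent\textbf{Proof.}
The mode $v[m]$ maps $V_{[r]}$ to $V_{[s]}$, where $s=r-m+K/2$. We have
\[
\sum_{u\in V_{[r]}}v[m]u\otimes u^*=(-1)^N\sum_{u\in V_{[s]}}u\otimes v[K-m]u^*,
\]
because pairing the two sides with $b'\otimes b\in V_{[s]}\otimes V_{[r]}$ gives the two sides of \eqref{eq:adjoint}. Multiply by $\epsilon^{r-m/2}=\epsilon^{s-(K-m)/2}$, apply the two genus one functions and sum over $r$.
\hfill\qed

\begin{lemma}\label{lem:neck}
$\displaystyle\Res_{y=0}\psi_1(y)F_1(y)+\Res_{y=0}\psi_2(y)F_2(y)=\cF^\Pi(x)\,\bX_1^\Pi$.
\end{lemma}

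\noindent\textbf{Proof.}
Put $\bA=\bR+\bQ\Lt_2\Lambda_1$ and $\bB=\bQ\Lambda_2$, so that $\cF^\Pi(x)=(\bA+\bB\Gamma)\Pi$. By \eqref{eq:Q} we have $\bQ=\bR\Delta+\bQ\Lt_2\Lt_1=\bA\Delta$, and by definition $\bQ\Lt_2=\bB\Delta$. That is,
\[
\bQ(m)=\bA(m+K),\qquad \big(\bQ\Lt_2\big)(m)=\bB(m+K),\qquad m\ge1 .
\]
Substituting \eqref{eq:moments} into Definition~\ref{def:coeff}, we obtain the Laurent expansions
\begin{align}
\begin{aligned}
\psi_1(y)&=\sum_{n\ge1}\bA(n)t^n-\sum_{n\ge K}\bB(n)t^{K-n},\\
(-1)^N\psi_2(y)&=\sum_{n\ge1}\bB(n)t^n-\sum_{n\ge K}\bA(n)t^{K-n}.
\end{aligned}
\label{eq:kernel}
\end{align}
Hence \eqref{eq:resX} and Lemma~\ref{lem:adjoint} give
\begin{align*}
\Res_{y=0}\psi_1F_1&=\sum_{n\ge1}\bA(n)\bX_1(n)-\sum_{n\ge K}\bB(n)\bX_1(K-n),\\
\Res_{y=0}\psi_2F_2&=\sum_{n\ge1}\bB(n)\bX_1(K-n)-\sum_{n\ge K}\bA(n)\bX_1(n).
\end{align*}
All four sums are finite at each order in $\epsilon$, since $\bA(n)$ and $\bB(n)$ are $O(\epsilon^{n/2})$, while $\bX_1(K-n)$ and $\bX_1(n)=\pm\bX_2(K-n)$ are $O(\epsilon^{(n-K)/2})$. On adding the two lines, the terms with $n\ge K$ cancel (for $K=0$ recall that $\bA(0)=\bB(0)=0$). What remains is
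\[
\sum_{n=1}^{K-1}\big(\bA(n)+\bB(K-n)\big)\bX_1(n)=\cF^\Pi(x)\,\bX_1^\Pi ,
\]
as required.
\hfill\qed

\subsection{Genus two Zhu recursion}
We can now prove \cite[Theorem~4.1]{GT}.

\begin{theorem}[Quasi-Primary Genus Two Zhu Recursion]\label{thm:main}
Let $V$ be of strong CFT--type, let $v$ be quasi-primary of weight $N\ge1$, and let $a_1,\dots,a_L,b_1,\dots,b_R\in V$ be arbitrary. For $x\in\Sh_1$, and with the coefficients of Definition~\ref{def:coeff}, we have the identity of formal series
\begin{align}
Z^{(2)}_V(v,x;\ax|\by)
={}&\cF_1(x)\,O_1+\cF_2(x)\,O_2+\cF^\Pi(x)\,\bX_1^\Pi\notag\\
&+\sum_{l=1}^L\sum_{j\ge0}\cP_{1+j}(x,x_l)\,Z^{(2)}_V(\dots;v[j]a_l,x_l;\dots)\notag\\
&+\sum_{r=1}^R\sum_{j\ge0}\cP_{1+j}(x,y_r)\,Z^{(2)}_V(\dots;v[j]b_r,y_r;\dots).
\label{eq:main}
\end{align}
For $x\in\Sh_2$ the same identity holds with the two tori interchanged.
\end{theorem}

\noindent\textbf{Proof.}
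By Definition~\ref{def:coeff}, $\psi_1$ has a simple pole of residue $-1$ at $y=x$, and its only other pole is at $y=0$, with residue $-\epsilon^{1/2}(\bQ\Lt_2)(1)$. The only pole of $\psi_2$ is at $y=0$, with residue $(-1)^{N+1}\epsilon^{1/2}\bQ(1)$. So the residues of $\psi_a$ sum to $-\cF_a(x)$.

At each order in $\epsilon$, both $\psi_a$ and $F_a$ are finite combinations of the functions allowed in Lemma~\ref{lem:trace} for $\tau=\tau_a$, with coefficients independent of $y$. That lemma therefore gives
\begin{align}
\sum_{a=1}^2\sum_{z\in\cC}\Res_{y=z}\psi_a(y)F_a(y)=-\cF_1(x)\,O_1-\cF_2(x)\,O_2 .
\label{eq:total}
\end{align}
The residues on the left side are of three kinds.
\begin{enumerate}
\item[(i)] At $y=x$ the function $F_1$ is regular, so the residue is $-Z^{(2)}_V(v,x;\ax|\by)$.
\item[(ii)] At $y=x_l$ the function $\psi_1$ is regular, with Taylor coefficients $\cP_{1+j}(x,x_l)$. By \eqref{eq:OPE} the residue is $\sum_{j\ge0}\cP_{1+j}(x,x_l)Z^{(2)}_V(\dots;v[j]a_l,x_l;\dots)$. In the same way, $\psi_2F_2$ has residue $\sum_{j\ge0}\cP_{1+j}(x,y_r)Z^{(2)}_V(\dots;v[j]b_r,y_r;\dots)$ at $y=y_r$.
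\item[(iii)] The two residues at $y=0$ sum to $\cF^\Pi(x)\bX_1^\Pi$, by Lemma~\ref{lem:neck}.
\end{enumerate}
Thus \eqref{eq:total} is \eqref{eq:main}. The last assertion holds because the form is symmetric, so that $\sum_uu\otimes\ub=\sum_u\ub\otimes u$ and \eqref{eq:Z2} is symmetric in the two tori.
\hfill\qed

\begin{remark}
The coefficients $\cF$ measure the failure of $\cP_1(x,y)\,dy^{1-N}$ to be a single-valued differential in $y$ on the sewn surface. At each order in $\epsilon$ the $\psi_a$ are classical quasi-elliptic functions, and $P_m(z+2\pi i\tau,\tau)=P_m(z,\tau)-\delta_{m1}$ gives
\[
\psi_a(y+2\pi i\tau_a)-\psi_a(y)=\cF_a(x).
\]
The sewing map $y'=\epsilon/y$ sends $t$ to $1/t$ and has $(dy'/dy)^{1-N}=(-1)^{N-1}t^K$. So \eqref{eq:kernel} gives, as formal series in $t$,
\[
\psi_1(y)-\psi_2(y')\Big(\frac{dy'}{dy}\Big)^{1-N}=\sum_{n=1}^{K-1}\cF^\Pi(x;n)\,t^n .
\]
The vanishing of the coefficients of $t^n$ for $n>K$ is precisely the equation $\bQ=\bR\Delta+\bQ\Lt_2\Lt_1$, which accounts for the inverse matrix in \eqref{eq:Q}. These relations are the counterparts for sewn tori of the quasi-periodicity of the Bers quasiform described in \cite{TW2}.
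\end{remark}

\begin{remark}
Duality also holds for matrix elements in a $V$--module \cite{FHL,LL}. The proof is therefore unchanged if the trace on the $a$th torus is taken over a module $M_a$ graded by finite dimensional $L(0)$--eigenspaces with eigenvalues in $h_a+\Z_{\ge0}$. Thus \eqref{eq:main} holds for any such pair $M_1,M_2$, with the same coefficients.
\end{remark}

Finally, $\cY(L[-1]v,x)=\partial_x\cY(v,x)$, and the right side of \eqref{eq:main} depends on $x$ only through the coefficients. Differentiating, as in \cite{GT}, we obtain the recursion for descendants.

\begin{corollary}[General Genus Two Zhu Recursion]
For $i\ge0$, the correlation function $Z^{(2)}_V(L[-1]^iv,x;\ax|\by)$ equals the right side of \eqref{eq:main} with each of $\cF_1$, $\cF_2$, $\cF^\Pi$ and $\cP_{1+j}$ replaced by its $i$th derivative in $x$.
\end{corollary}

\end{document}
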